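\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newenvironment{num}{\medskip\refstepcounter{subsection}\noindent{\bf (\thesubsection)}}{\par}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Classification of Arc-wise Nash-trivial Threefold Singularities.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Koll\'ar's problem of classifying the arc-wise Nash-trivial singularities of dimension three. The $\QQ$-factorial ones are exactly the $\QQ$-factorial isolated compound Du Val points.
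\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The arcs of a complex variety $X$ centered in $\Sing X$ form finitely many irreducible families. J.~Nash, who proved this in \cite{Nash}, asked whether every essential divisor of a resolution accounts for one of these families. This is so for toric varieties \cite{IK}, for quotient surface singularities \cite{Pe} and for all surfaces \cite{FP}. In any dimension, the exceptional divisors of a minimal model over $X$ give families \cite{dFD}. The general answer is negative in dimension at least $4$ by \cite{IK}, and in dimension $3$ by \cite{dF}, \cite{K1} and \cite{JK}.

These counterexamples come from singular points from which arcs can be pushed away, as they can from a smooth point. J.~Koll\'ar singled out this property in \cite{K1}. A \emph{sideways deformation} of an arc is a one-parameter deformation whose other members miss $\Sing X$ altogether. The variety $X$ is \emph{arc-wise Nash-trivial} if the general arc of each family has a sideways deformation. The revised Nash problem of \cite{K1} and \cite[Section 5]{JK} replaces resolutions by models with $\QQ$-factorial arc-wise Nash-trivial singularities, so its very statement depends on knowing what these singularities are. Problem 17 of \cite{K1} asks for their classification in dimension $3$.

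The examples that were known include isolated singularities with a small resolution, the cone over a smooth cubic threefold \cite{IK}, and singularities of type $cA$ with small singular locus \cite{JK}. (Two other problems of \cite{JK} are the subject of the recent paper \cite{FLZ}.) In the opposite direction, it is left open in \cite{JK} whether the $\QQ$-factorial examples are even log terminal. Our main result is the complete classification.

\begin{theo}\label{theo:main}
For a complex variety $X$ of dimension $3$ the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $X$ is arc-wise Nash-trivial;
\item every arc that is not contained in $\Sing X$ has a sideways deformation;
\item there is a proper birational morphism $\pi:Y\to X$, an isomorphism over $X\setminus\Sing X$, such that $\dim\pi^{-1}(\Sing X)\leq 1$ and $Y$ has only isolated compound Du Val singularities.
\end{enumerate}
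If $X$ is normal and $K_X$ is $\QQ$-Cartier, in particular if $X$ is $\QQ$-factorial, these conditions hold if and only if $X$ has only isolated compound Du Val singularities.
\end{theo}

For normal $X$, condition (c) asks for a small modification with isolated compound Du Val points. Most of the proof works in every dimension.

\begin{theo}\label{theo:any}
Let $X$ be a complex variety and let $\pi:Y\to X$ be its canonical modification.
\begin{enumerate}[\rm(1)]
\item If $X$ is arc-wise Nash-trivial, then $\pi^{-1}(\Sing X)$ has codimension at least $2$ and every exceptional divisor over $Y$ has discrepancy at least $1$.
\item If, in addition, $X$ is normal and $K_X$ is $\QQ$-Cartier, then $X$ is terminal and $K_X$ is Cartier.
\item A local complete intersection is arc-wise Nash-trivial if and only if it is terminal.
\end{enumerate}
\end{theo}

We also determine the families of arcs through any closed subset of such a threefold, which is the subject of \cite[Conjecture 35]{JK}.

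\begin{theo}\label{theo:families}
Let $Y$ be a $\QQ$-factorial arc-wise Nash-trivial threefold and let $Z\subsetneq Y$ be closed. The irreducible components of the space of arcs centered in $Z$ are the following:
\begin{enumerate}[\rm(1)]
\item for each irreducible component $Z'$ of $Z$ that is not a singular point of $Y$, the closure of the set of arcs centered in $Z'\setminus\Sing Y$;
\item for each $q\in Z\cap\Sing Y$ with $\dim_qZ\leq 1$, the irreducible components of the space of arcs centered at $q$.
\end{enumerate}
\end{theo}

We outline the proof. In Section \ref{sec:formula} we take a deformation of a generic arc through a divisor $E$ and write the log discrepancy of $E$ as a sum of three non-negative terms. The first measures how far the deformation leaves the family of the arc. The second is contributed by the \emph{returns}, that is, by the places where the deformed arc meets the singular locus. The third is the degree of $K_Y$ on the rational curves that split off in the limit. Returns were introduced in \cite{Pe} and are also used in \cite{FP}. The comparison of canonical divisors along a resolved deformation is the method of \cite{dFD}. What we add is that the first term is at least $2$ for a sideways deformation. This excludes the terminal points of index greater than one, as well as all non-terminal points.

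For the converse we place the arc in a finite-dimensional family, defined by few equations, in the manner of \cite{Dr}. We stratify the family by the types of the returns and compare dimensions. A comparison of this kind is used in \cite{Pe} to exclude deformations; here it produces them. The dimensions are computed with the change of variables of \cite{DL}, much as for the jet schemes of complete intersections in \cite{EM}. In Section \ref{sec:higher} we treat toric varieties and show that Theorem \ref{theo:main} does not extend to dimension $4$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Varieties are integral and, except in Section \ref{sec:formula}, defined over $\CC$. An \emph{arc} over a field $K$ is a morphism $\gamma:\Spec K[[t]]\to X$. Its \emph{center} is the image of the closed point. We take $K=\CC$ when no field is mentioned. We write $X_\infty$ for the scheme of arcs and $X_\infty(W)$ for the closed set of arcs centered in a closed set $W$. Since $\CC$ is uncountable, the $\CC$-points are dense in every locally closed subset of $X_\infty$.

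A \emph{wedge} is a morphism $\Phi:\Spec K[[s,t]]\to X$, or equivalently a morphism $\Spec K[[s]]\to X_\infty$. It has a \emph{special arc}, given by $s=0$, and a \emph{generic arc}, defined over $K((s))$.

\begin{defn}[\cite{K1}, \cite{JK}]
A wedge $\Phi$ \emph{moves $\gamma$ off $W$} if its special arc is $\gamma$ and $\Phi^{-1}(W)$ is contained in the closed point. A \emph{sideways deformation} of $\gamma$ is a wedge that moves $\gamma$ off $\Sing X$. The variety $X$ is \emph{arc-wise Nash-trivial} if each irreducible component of $X_\infty(\Sing X)$ has a dense open subset whose $\CC$-points have sideways deformations.
\end{defn}

No irreducible component of $X_\infty(\Sing X)$ consists only of arcs contained in $\Sing X$, by \cite[Lemma 2.12]{IK}. Therefore (b) implies (a) in Theorem \ref{theo:main}, in any dimension.

Let $E$ be a prime divisor on a resolution $\tilde X$ of $X$. We denote by $N_E$ the closure in $X_\infty$ of the image of $\tilde X_\infty(E)$. It is irreducible. We use the curve selection lemma in the following form.

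\begin{theo}[\cite{Reg}]\label{theo:csl}
Let $N\subset X_\infty$ be an irreducible closed set that strictly contains $N_E$. There is a wedge, over some field $K\supset\CC$, whose special arc lies over the generic point of $N_E$ and whose generic arc belongs to $N\setminus N_E$.
\end{theo}

For singularities we follow \cite{KM}. The \emph{log discrepancy} of a divisor is its discrepancy plus $1$. The \emph{canonical modification} of $X$ is the unique projective birational morphism $\pi:Y\to X$ such that $Y$ is canonical and $K_Y$ is $\pi$-ample. It exists by \cite{BCHM} (apply \cite[Theorem 1.31]{K2} to the normalization), and it is an isomorphism over $X\setminus\Sing X$.

A threefold singularity is \emph{compound Du Val} if a general hyperplane section through it is a Du Val singularity. It is then a hypersurface singularity.

\begin{theo}\label{theo:terminal}
Let $q$ be a singular point of a normal threefold.
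\begin{enumerate}[\rm(1)]
\item {\rm(\cite{Reid}, \cite[Corollary 5.38]{KM})} It is terminal of index $1$ if and only if it is an isolated compound Du Val point.
\item {\rm(\cite{Ka})} If it is terminal of index $r>1$, some divisor over $q$ has discrepancy $1/r$.
\end{enumerate}
\end{theo}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A formula for the log discrepancy.}\label{sec:formula}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{num}\label{par:setting}\textbf{ Generic arcs.}
In this section $X$ is a variety of dimension $n$ over an algebraically closed field $k$ of characteristic $0$, and $W\subsetneq X$ is a non-empty closed set containing $\Sing X$. Let $\pi:Y\to X$ be the canonical modification. Let $\mu:\tilde X\to Y$ be a projective resolution, an isomorphism over $X\setminus W$, such that the preimage of $W$ is a simple normal crossing divisor $\sum E_i$. We write
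$$K_{\tilde X}=\mu^*K_Y+\sum(a_i-1)E_i .$$
The log discrepancies $a_i$ are rational numbers, and $a_i\geq1$. Fix one of the $E_i$, call it $E$, and denote its log discrepancy by $a_E$.

Choose \'etale coordinates $z_1,\dots,z_n$ near the generic point of $E$, with $E=\{z_1=0\}$. An arc $\gamma$ that is not contained in $W$ has a unique lifting $\tilde\gamma$ to $\tilde X$.

\begin{defn}
An arc $\gamma$ over $K\supset k$ is \emph{$E$-generic over $k$} if $\tilde\gamma$ is centered at the generic point of $E$ and
$$z_1\circ\tilde\gamma=c_1t+O(t^2),\qquad z_i\circ\tilde\gamma=c_i+O(t)\quad(i\geq2),$$
where $c_1,\dots,c_n\in K$ are algebraically independent over $k$.
\end{defn}

For instance, an arc lying over the generic point of $N_E$ is $E$-generic.

Let $\gamma$ be $E$-generic. We may assume that $K$ is algebraically closed. Choose $k$-derivations $\delta_1,\dots,\delta_n$ of $K$ such that $(\delta_ic_j)$ is the identity matrix, and let them act on the coefficients of power series. A $k$-derivation $\partial$ of $K[[t]]$ gives the section $\partial\tilde\gamma=\sum_j\partial(z_j\circ\tilde\gamma)\,\partial/\partial z_j$ of $\tilde\gamma^*T_{\tilde X}$. By Nakayama's lemma, $\delta_1\tilde\gamma,\dots,\delta_n\tilde\gamma$ form a basis of
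$$\Lambda:=\Big\langle t\frac{\partial}{\partial z_1},\frac{\partial}{\partial z_2},\dots,\frac{\partial}{\partial z_n}\Big\rangle\subset\tilde\gamma^*T_{\tilde X}.$$
This submodule has colength $1$. Since $c_1\neq0$, it does not contain $\partial_t\tilde\gamma$.
\end{num}

\begin{num}\label{par:module}\textbf{ Vector fields along a wedge.}
Put $S=\Spec K[[s,t]]$, $S_0=\{s=0\}$ and $\Gamma_0=\{t=0\}$. Let $\Phi:S\to X$ be a wedge with special arc $\gamma$. Take a composition of blow-ups of closed points $\sigma:S'\to S$ such that $\Phi$ lifts to a morphism $f:S'\to\tilde X$. We identify each irreducible curve $\Gamma\subset S$ with its strict transform, and we denote by $\nu_i(\Gamma)$ the coefficient of $\Gamma$ in $f^*E_i$. Thus $\Phi(\Gamma)\subset W$ if and only if some $\nu_i(\Gamma)$ is positive.

Let $V$ be the fiber of $f^*T_{\tilde X}$ at the generic point of $S$. A $k$-derivation $\partial$ of $K[[s,t]]$ gives a vector $\partial\Phi\in V$, which is zero if and only if $\partial$ kills the image of $\calO_X$. As $\partial$ preserves the local ring of each curve $\Gamma\subset S$, the vector $\partial\Phi$ is a regular section of $f^*T_{\tilde X}$ at the generic point of $\Gamma$.

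Let $\calD$ be one of the two sets
$$\calD_1=\{\delta_1,\dots,\delta_n,\partial_s\},\qquad \calD_2=\{\delta_1,\dots,\delta_n,\partial_s,\partial_t\}.$$
Let $M\subset V$ be the double dual of the $K[[s,t]]$-module generated by the vectors $\partial\Phi$ with $\partial\in\calD$. A reflexive module over $K[[s,t]]$ is free, and taking the double dual changes nothing at the generic points of curves. The vectors $\delta_i\Phi$ form a basis of $f^*T_{\tilde X}$ at the generic point of $S_0$. Hence $M$ is free of rank $n$, and restriction to $S_0$ identifies $M/sM$ with a lattice
$$\Lambda\subset M/sM\subset\tilde\gamma^*T_{\tilde X}\otimes K((t)).$$
Let $\lambda$ be the length of $(M/sM)/\Lambda$.

\begin{prop}\label{prop:formula}
We have
\begin{equation}\label{eq:formula}
a_E=\lambda+\sum_{\Gamma\neq S_0}r_\Gamma\,(\Gamma\cdot S_0)+\kappa,
\end{equation}
where the sum over the irreducible curves of $S$ is finite, the intersection numbers are taken in $S$, and:
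\begin{enumerate}[\rm(i)]
\item $\kappa\geq0$, with equality if $Y=X$;
\item $r_\Gamma-\sum_i(a_i-1)\nu_i(\Gamma)$ is a non-negative integer;
\item if $\calD=\calD_1$, then $r_{\Gamma_0}\geq\sum_ia_i\nu_i(\Gamma_0)$.
\end{enumerate}
\end{prop}

\begin{proof}
A generator $\theta$ of $\det M$ is a rational section of $f^*\det T_{\tilde X}$. Consider on $S'$ the $\QQ$-divisor
$$\Theta=\operatorname{div}(\theta)+\sum_i(a_i-1)f^*E_i\ \sim_\QQ\ -f^*\mu^*K_Y,$$
and let $r_\Gamma$ be the coefficient of $\Gamma$ in $\Theta$. The section $\theta$ is regular at the generic point of every curve $\Gamma\subset S$, which gives (ii). The derivations in $\calD_1$ kill $t$. So if $z$ is a local equation of $E_i$ and $\partial\in\calD_1$, then $\partial(z\circ f)/(z\circ f)$ is regular at the generic point of $\Gamma_0$. Hence for $\calD=\calD_1$ the section $\theta$ vanishes along $\Gamma_0$ to order at least $\sum_i\nu_i(\Gamma_0)$, which gives (iii).

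Write $\sigma^*S_0=L+D$, where $L$ is the strict transform and $D$ is effective and exceptional. The curve $L$ is not in the support of $\Theta$, and $f|_L=\tilde\gamma$. The restriction $\theta|_L$ generates $\det(M/sM)$, so it has order $1-\lambda$ as a section of $\tilde\gamma^*\det T_{\tilde X}$. The arc $\tilde\gamma$ is transverse to $E$ and misses the other $E_i$. Therefore
$$\Theta\cdot L=(1-\lambda)+(a_E-1)=a_E-\lambda .$$
By the projection formula, $\Theta\cdot(L+D)=\sigma_*\Theta\cdot S_0=\sum r_\Gamma(\Gamma\cdot S_0)$. This is (\ref{eq:formula}) with $\kappa=-\Theta\cdot D=f^*\mu^*K_Y\cdot D$. The curves of $D$ are mapped into a fiber of $\pi$, and $K_Y$ is $\pi$-ample. This gives (i).
\end{proof}
\end{num}

\begin{num}\textbf{ Lower bounds for $\lambda$.}
If $\lambda$ is too small, the wedge is constant along a vector field transverse to $S_0$. We use this twice.

\begin{lem}\label{lem:side}
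Suppose that a wedge moves an $E$-generic arc off $W$. Then $a_E\geq2$. If $Y=X$, then $a_E$ is an integer.
\end{lem}

\begin{proof}
Take $\calD=\calD_2$. Then $M/sM$ contains $\Lambda+K[[t]]\,\partial_t\tilde\gamma=\tilde\gamma^*T_{\tilde X}$, so $\lambda\geq1$. Assume that $\lambda=1$. By Nakayama's lemma, $M$ is generated by $\partial_t\Phi$ and the $\delta_i\Phi$. Since $\partial_s\Phi\in M$, there are $b,b_i\in K[[s,t]]$ such that the derivation
$$\partial=\partial_s-b\,\partial_t-\sum b_i\delta_i$$
kills the image of $\calO_X$. Then $\partial$ preserves the ideal generated by the equations of $W$. This ideal is proper and contains a power of $s$. That is impossible, because $\partial s=1$.

Hence $\lambda\geq2$, and $a_E\geq2$ by (\ref{eq:formula}). All the $\nu_i(\Gamma)$ vanish, so the $r_\Gamma$ are integers. This gives the last assertion.
\end{proof}

\begin{lem}\label{lem:centered}
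Let $k=\CC$ and suppose that $N_E$ is not an irreducible component of $X_\infty(W)$. Then there is a wedge $\Phi$ with $E$-generic special arc such that $\Phi(\Gamma_0)\subset W$ and such that $\lambda\geq1$ for $\calD=\calD_1$.
\end{lem}

\begin{proof}
Theorem \ref{theo:csl} gives a wedge with $E$-generic special arc $\gamma$, whose generic arc lies in $X_\infty(W)\setminus N_E$. In particular $\Phi(\Gamma_0)\subset W$. Assume that $\lambda=0$. As before, some derivation $\partial=\partial_s-\sum b_i\delta_i$ kills the image of $\calO_X$. It satisfies $\partial s=1$ and $\partial t=0$. The Taylor series
$$\epsilon(h)=\sum_{j\geq0}\frac{(-s)^j}{j!}\,\partial^jh$$
defines an endomorphism of the $k$-algebra $K[[s,t]]$. It fixes $t$ and the image of $\calO_X$, and $\epsilon(s)=0$. So $\epsilon$ factors through $K[[s,t]]/(s)$. It follows that $\Phi=\gamma\circ\rho$ for a morphism $\rho:S\to\Spec K[[t]]$ with $\rho^*t=t$. Then $\tilde\gamma\circ\rho$ is a lifting of $\Phi$ that sends $\Gamma_0$ into $E$. Thus the generic arc belongs to $N_E$, a contradiction.
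\end{proof}

\begin{lem}\label{lem:min}
Let $k=\CC$. If $a_E=\min_ia_i$, then $N_E$ is an irreducible component of $X_\infty(W)$.
\end{lem}

\begin{proof}
Otherwise take the wedge of Lemma \ref{lem:centered}. Some $\nu_i(\Gamma_0)$ is positive, so Proposition \ref{prop:formula} gives $a_E\geq1+r_{\Gamma_0}\geq1+\min_ia_i$.
\end{proof}
\end{num}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the classification.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In Part I we obtain the necessary conditions, and in Part II we construct sideways deformations. In Part III we deduce the theorems of the Introduction.

\subsection*{Part I}

\begin{num}\label{par:general}
Let $X$ be singular and arc-wise Nash-trivial. We use the notation of (\ref{par:setting}) with $W=\Sing X$.

\begin{lem}\label{lem:comp}
If $N_E$ is an irreducible component of $X_\infty(W)$, then $a_E\geq2$. If moreover $Y=X$, then $a_E$ is an integer.
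\end{lem}

\begin{proof}
Let $U\subset N_E$ be a dense open set whose $\CC$-points have sideways deformations. Choose a countable algebraically closed field $k\subset\CC$ over which all the data of (\ref{par:setting}) are defined. The preimage of $U$ in $\tilde X_\infty(E)$ is open and non-empty. So the values of $(c_1,\dots,c_n)$ at its $\CC$-points fill a dense Zariski open subset of $\CC^n$. Such a subset has a point whose coordinates are algebraically independent over $k$. We get an arc over $K=\CC$ that is $E$-generic over $k$ and has a sideways deformation. Now apply Lemma \ref{lem:side} over $k$.
\end{proof}

By Lemmas \ref{lem:min} and \ref{lem:comp}, we have $a_i\geq2$ for all $i$. A divisorial component of $\pi^{-1}(W)$ would have log discrepancy $1$, so there is none. A divisor over $Y$ whose center on $\tilde X$ lies in $E_i$ has discrepancy at least $a_i-1\geq1$. Any other exceptional divisor has its center meeting the smooth locus of $Y$, so its discrepancy is also at least $1$. This proves Theorem \ref{theo:any}(1).
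\end{num}

\begin{num}
Assume further that $X$ is normal and $K_X$ is $\QQ$-Cartier. Since $\pi$ is small, $K_Y=\pi^*K_X$. Since $K_Y$ is $\pi$-ample, $Y=X$. Thus $X$ is terminal.

We claim that all the $a_i$ are integers. If not, choose $E$ so that $a_E$ is the smallest non-integer among them. By Lemma \ref{lem:comp}, $N_E$ is not an irreducible component, so we have the wedge of Lemma \ref{lem:centered}. In (\ref{eq:formula}) we have $\kappa=0$, hence some $r_\Gamma$ is not an integer. By (ii) of Proposition \ref{prop:formula}, there is $j$ with $\nu_j(\Gamma)>0$ and $a_j\notin\ZZ$. If $\Gamma=\Gamma_0$, then $r_\Gamma\geq a_j$. If $\Gamma\neq\Gamma_0$, then $r_\Gamma+r_{\Gamma_0}\geq(a_j-1)+1$. In both cases $a_E\geq\lambda+a_j>a_j$, against the choice of $E$.

So the pull-back of $K_X$ to $\tilde X$ is Cartier. We may assume that $X$ is affine and run a minimal model program for $\tilde X$ over $X$, by \cite{BCHM}. The pull-back of $K_X$ is trivial on each contracted ray, so it remains Cartier at each step by the contraction theorem \cite[Theorem 3.25]{KM}. On the final model $X'$ it equals $K_{X'}$, by the negativity lemma. By the base point free theorem \cite[Theorem 3.24]{KM}, $mK_{X'}$ is free over $X$ for all large $m$. Being numerically trivial over $X$, it is the pull-back of a Cartier divisor. So $mK_X$ is Cartier for all large $m$, and therefore $K_X$ is Cartier. This proves Theorem \ref{theo:any}(2).
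\end{num}

\subsection*{Part II}

\begin{num}
In this part $Y$ is a terminal local complete intersection of dimension $n$. We prove the following two statements together.

\begin{prop}\label{prop:free}
Let $W\subset Y$ be a closed set of codimension at least $2$ containing $\Sing Y$. Every arc that is not contained in $W$ can be moved off $W$.
\end{prop}

\begin{prop}\label{prop:pointed}
Let $q\in Y$ be an isolated hypersurface singularity. Then $Y_\infty(q)$ is a finite union of sets $N_E$, where $E$ is a divisor over $q$ of log discrepancy at most $n-1$.
\end{prop}

We refer to them as the \emph{free} case and the \emph{pointed} case. In the pointed case we shrink $Y$ and take $W=\Sing Y=\{q\}$. In both cases let $\gamma$ be an arc centered in $W$ and not contained in $W$.

Near the center of $\gamma$, which we take as origin, $Y$ is given by polynomial equations $F=(F_1,\dots,F_c)$ in an open subset of $\Af^n\times\Af^c$, with coordinates $(x,y)$. In the pointed case, after a general projection, $c=1$ and $F$ has multiplicity at least $2$. Write $\gamma=(x(t),y(t))$. We order the coordinates so that $\Delta=\det(\partial F/\partial y)$ does not vanish identically on $\gamma$. The form $dx_1\wedge\dots\wedge dx_n/\Delta$ generates $\omega_Y$.

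Choose a function $g$ that vanishes on $W$ and not identically on $\gamma$; in the pointed case we take a coordinate. Put
$$h=g\Delta,\qquad d=\ord_t\Delta(\gamma),\qquad d'=\ord_th(\gamma).$$
Let $\tilde Y\to Y$ be a resolution, an isomorphism over $\{h\neq0\}$, such that the preimage of $\{h=0\}$ is a simple normal crossing divisor $\sum E_i$ and the preimage of $W$ is a union of some of the $E_i$. The log discrepancies $a_i$ of the $E_i$ are positive integers. Since $Y$ is terminal and $W$ has codimension at least $2$,
\begin{equation}\label{eq:two}
a_i\geq2\quad\text{if $E_i$ lies over $W$.}
\end{equation}
The \emph{type} of an arc with $h\neq0$ is the vector $\nu=(\nu_i)$ of orders of contact of its lifting with the $E_i$. We put
$$a(\nu)=\sum\nu_ia_i,\qquad d(\nu)=\sum\nu_i\ord_{E_i}\Delta .$$
\end{num}

\begin{num}
First we count the conditions that a type imposes on the $x$-part of an arc. We write $J_\ell$ for the scheme of $\ell$-jets.

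\begin{lem}\label{lem:jets}
There is an integer $\ell$ with the following property. If $\sum\nu_i\leq d'$, the $\ell$-jets of the $x$-parts of all arcs of type $\nu$, over all fields, lie in a closed subset $\Sigma_\nu\subset J_\ell(\Af^n)$ of codimension at least $a(\nu)+d(\nu)$.
\end{lem}

\begin{proof}
This is the argument of \cite[Lemma 3.4]{DL}. Along an arc of type $\nu$, the Jacobian determinant of $x:\tilde Y\to\Af^n$ has order $e=a(\nu)-\sum\nu_i+d(\nu)$. Choose $\ell\geq2e+d'$ for each of the finitely many $\nu$. The jets of type $\nu$ form a locally closed set $C_\nu\subset J_\ell(\tilde Y)$, which is empty or of codimension $\sum\nu_i$.

In \'etale coordinates, add $t^{\ell+1-e}\eta$ to a jet of $C_\nu$, where $\eta\in(\CC[t]/t^e)^n$ is in the kernel of the Jacobian matrix. This changes neither its type nor its image in $J_\ell(\Af^n)$. The kernel has dimension $e$. So the non-empty fibers of $C_\nu\to J_\ell(\Af^n)$ have dimension at least $e$, and the closure of the image has codimension at least $\sum\nu_i+e$.
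\end{proof}
\end{num}

\begin{num}
Next we construct a large family of arcs. Fix $m\geq d'(\ell+1)$ with $nm>d$. Let $P$ be the vector space of $n$-tuples of polynomials in $t$ of degree less than $m$. We define vector spaces $P'$, $V_1$ and $V_2$ as follows.
\begin{itemize}
\item In the free case, $P'=P$ and $V_1=V_2=\CC[[t]]^c$.
\item In the pointed case, $P'\subset P$ consists of the tuples vanishing at $t=0$, $V_1=t\CC[[t]]$ and $V_2=t^2\CC[[t]]$.
\end{itemize}
The matrix $B=(\partial F/\partial y)(\gamma)$ maps $V_1$ into $V_2$. Let $Q$ be a complement of $BV_1$ in $V_2$. Its dimension is $d$ in the free case and $d-1$ in the pointed case.

Let $(R,\mm)$ be the completed local ring of $P'$ at $0$, and let $p(t)\in\mm[t]^n$ be the universal tuple. For every $u\in V_1\hat\otimes\mm$ we have $F(x+p,y+u)\in V_2\hat\otimes\mm$; in the pointed case this uses that $F$ has multiplicity at least $2$. Adding $w\in V_1\otimes\mm^j$ to $u$ changes this expression by $Bw$ modulo $\mm^{j+1}$. By successive approximation we find $u$ such that
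$$F(x+p,y+u)\in Q\otimes\mm .$$
Its coordinates in a basis of $Q$ generate an ideal of $R$. Let $A$ be the quotient of $R$ by a minimal prime of this ideal. Then $\gamma_A=(x+p,y+u)$ is a morphism $\Spec A[[t]]\to Y$ that reduces to $\gamma$. By Krull's theorem,
\begin{equation}\label{eq:lower}
\dim A\geq\begin{cases}nm-d&\text{in the free case,}\\ nm-d-(n-1)&\text{in the pointed case.}\end{cases}
\end{equation}
\end{num}

\begin{num}
We now bound $\dim A$ from above by looking at the returns. By Weierstrass preparation, $h(\gamma_A)$ is a unit times a distinguished polynomial of degree $d'$. Replace $A$ by a finite extension, again a complete local domain, in which this polynomial splits. Let $t_1,\dots,t_r$ be its distinct roots. They lie in the maximal ideal of $A$, and $r\leq d'$. In the pointed case $0$ is a root, and we take $t_1=0$.

Consider the arcs $\gamma_j(\tau)=\gamma_A(t_j+\tau)$ over the fraction field of $A$. The order of $h$ along $\gamma_j$ is between $1$ and $d'$. So the type $\nu^j$ of $\gamma_j$ is non-zero and Lemma \ref{lem:jets} applies to it. The Weierstrass polynomial of $\Delta(\gamma_A)$ has degree $d$ and divides that of $h(\gamma_A)$. Hence
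$$\sum_jd(\nu^j)=d .$$

Let $T=\CC[[T_1,\dots,T_r]]$ in the free case. In the pointed case let $T=\CC[[T_2,\dots,T_r]]$ and $T_1=0$. Taking the $\ell$-jets of $x(t)+p(t)$ at $T_1,\dots,T_r$ defines a morphism
$$\Spec T\times P\longrightarrow\Spec T\times J_\ell(\Af^n)^r,$$
which is affine-linear over $T$. Over the open set where the $T_j$ are distinct it is surjective, by Hermite interpolation, and therefore smooth.

Sending $T_j$ to $t_j$, and the coordinates of $P$ to the coefficients of $p$, gives a homomorphism $T\otimes\CC[P]\to A$. Its kernel is a point lying over that open set, and it is mapped into $\Spec T\times\prod_j\Sigma_{\nu^j}$. So the kernel has height at least $\sum_ja(\nu^j)+d$.

The homomorphism extends to the completion of $T\otimes\CC[P]$ at the origin. By flatness the height of the kernel does not decrease. This completion is a power series ring over which $A$ is finite. Therefore
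$$\dim A\leq\dim T+nm-d-\sum_ja(\nu^j).$$
Comparing with (\ref{eq:lower}) we obtain
\begin{align}
\sum_{j=1}^r\big(a(\nu^j)-1\big)&\leq0&&\text{in the free case,}\label{eq:free}\\
a(\nu^1)+\sum_{j=2}^r\big(a(\nu^j)-1\big)&\leq n-1&&\text{in the pointed case.}\label{eq:pointed}
\end{align}
Recall that $a(\nu^j)\geq1$ for every $j$.

\begin{proof}[Proof of Proposition \ref{prop:free}]
If the center of the arc is not in $W$, the constant deformation works. Otherwise, (\ref{eq:free}) gives $a(\nu^j)=1$ for all $j$. By (\ref{eq:two}), no $\gamma_j$ is centered in $W$. So there are functions $g_j$ vanishing on $W$ with $g_j(\gamma_A(t_j))\neq0$ in $A$.

As $A$ is a complete local domain of positive dimension, there is a local homomorphism $A\to\CC[[s]]$ that kills none of these elements. It turns $\gamma_A$ into a wedge $\Phi$ with special arc $\gamma$. The set $\Phi^{-1}(W)$ lies in $\{h\circ\Phi=0\}$, which is the union of the curves $t=t_j(s)$, and it contains none of these curves. So it is the closed point.
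\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pointed}]
The arc $\gamma_1$ is centered at $q$, so its lifting meets some $E_i$ lying over $q$. By (\ref{eq:pointed}), $a_i\leq n-1$. Since $\gamma$ is a specialization of $\gamma_1$, it belongs to $N_{E_i}$. There are finitely many choices of $g$ and $\Delta$, so finitely many divisors suffice for all non-constant arcs $\gamma$. The constant arc is the special arc of the wedge $\gamma(st)$, whose generic arc is in $N_{E_i}$. We conclude by the density of the $\CC$-points.
\end{proof}
\end{num}

\subsection*{Part III}

\begin{num}
We finish the proof of Theorem \ref{theo:any}. A terminal local complete intersection is arc-wise Nash-trivial by Proposition \ref{prop:free}. Conversely, an arc-wise Nash-trivial local complete intersection is smooth in codimension $1$ by (1). So it is normal, and it is terminal by (2).
\end{num}

\begin{num}
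We prove Theorem \ref{theo:main}. We have seen that (b) implies (a).

Assume (a), and let $\pi:Y\to X$ be the canonical modification. By Theorem \ref{theo:any}(1), we have $\dim\pi^{-1}(\Sing X)\leq1$, and $Y$ is terminal with all discrepancies at least $1$. By Theorem \ref{theo:terminal}, every singular point of $Y$ has index $1$ and is an isolated compound Du Val point. This is (c).

Assume (c), and put $W=\pi^{-1}(\Sing X)$. The threefold $Y$ is a terminal local complete intersection, and $W$ contains $\Sing Y$. An arc of $X$ not contained in $\Sing X$ lifts to $Y$. By Proposition \ref{prop:free} the lifting can be moved off $W$. Composing the wedge with $\pi$ gives a sideways deformation. This is (b).

The last assertion of the theorem follows from Theorems \ref{theo:any}(2) and \ref{theo:terminal}(1) in one direction, and from (c) with $Y=X$ in the other.
\end{num}

\begin{num}
We prove Theorem \ref{theo:families}. By Theorem \ref{theo:main}, $Y$ has only isolated compound Du Val points. Denote by $N(Z')$ the sets in (1). They are irreducible, because over the smooth locus the arc space is a locally trivial fibration with irreducible fiber. Together with the sets $Y_\infty(q)$, for $q\in Z\cap\Sing Y$, they cover $Y_\infty(Z)$. The generic arc of $N(Z')$ is centered at the generic point of $Z'$, so $N(Z')$ is an irreducible component. It remains to examine each $Y_\infty(q)$.

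Suppose that $q$ lies on a two-dimensional component $Z'$. Here we argue as in \cite[Lemma 34]{JK}. Let $\gamma$ be a non-constant arc centered at $q$, and let $\Phi$ be a sideways deformation of it. Since $Z'$ is $\QQ$-Cartier, $\Phi^{-1}(Z')$ contains a curve through the origin. Let $(s(v),t(v))$ be a parametrization of this curve. The wedge
$$(v,t)\mapsto\Phi\big(s(v),t+t(v)\big)$$
has special arc $\gamma$, and its generic arc is centered in $Z'\setminus\Sing Y$. Such arcs $\gamma$ are dense in $Y_\infty(q)$. So $Y_\infty(q)\subset N(Z')$, and $q$ gives no new component.

Suppose that $\dim_qZ\leq1$. By Proposition \ref{prop:pointed}, each irreducible component of $Y_\infty(q)$ is a set $N_E$ with $a_E\leq2$. Shrink $Y$ around $q$ so that $\dim Z\leq1$ and $\Sing Y=\{q\}$. Apply (\ref{par:setting}) with $X=Y$ and $W=Z$, taking a resolution on which $E$ appears. All the $E_i$ are exceptional, so $a_i\geq2$ for every $i$. By Lemma \ref{lem:min}, $N_E$ is an irreducible component of $Y_\infty(Z)$. This ends the proof.
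\end{num}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Arc-wise Nash-trivial singularities in higher dimension.}\label{sec:higher}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In dimension at least $4$ we do not have a general classification. Theorem \ref{theo:any} settles local complete intersections, and toric varieties can be treated directly.

\begin{prop}
The affine toric variety $X$ of a cone $\sigma$ is arc-wise Nash-trivial if and only if every lattice point of $\sigma$ is a sum of primitive generators $u_\rho$ of its rays.
\end{prop}

\begin{proof}
A general arc of a component meets the torus. So it has the form $g(t)\,t^v$, where $g$ is an arc in the torus and $v\in\sigma$ is a lattice point. If $v=\sum m_\rho u_\rho$ with integers $m_\rho\geq0$, choose distinct constants $b_\rho$. Then $g(t)\prod_\rho(t-b_\rho s)^{m_\rho u_\rho}$ is a sideways deformation, because away from the origin it meets only orbits of codimension at most $1$.

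Conversely, call a lattice point of $\sigma$ \emph{singular} if it lies in no regular face. Order the lattice points by $v\leq v'$ if $v'-v\in\sigma$. By \cite[Section 3]{IK}, each minimal singular point $v$ is the order vector of the general arcs of a component. Let $\Phi$ be a sideways deformation of such an arc. The orders of the characters along a curve $\Gamma\subset\Spec\CC[[s,t]]$ define a lattice point $v_\Gamma\in\sigma$, which is not singular. We have $v=\sum_{\Gamma\neq S_0}(\Gamma\cdot S_0)\,v_\Gamma$, so $v$ is a sum of the $u_\rho$. Every singular point is the sum of a minimal one and a lattice point of $\sigma$, and we conclude by induction.
\end{proof}

Two examples show the limits of our results.

Let $V\subset\PP^6$ be a smooth del Pezzo threefold of degree $5$, and let $X\subset\Af^7$ be the cone over it. It is factorial, so it has no non-trivial small modification, and it is not a local complete intersection. The arcs centered at the vertex form one family, whose general member is $t\,g(t)$ with $g(0)$ a general point of $X$. Since $V$ is covered by lines, generic smoothness lets us lift the arc $[g(t)]$ to the universal family of lines. This gives a vector $g_1(t)$, independent of $g(t)$ at $t=0$, such that the plane they span lies in $X$. As in \cite{IK}, the wedge $t\,g(t)+s\,g_1(t)$ is a sideways deformation. So the fourfold $X$ is arc-wise Nash-trivial, although it has no small modification that is a local complete intersection.

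Now let $X$ be the cone over $\PP^3\times\PP^5$ embedded by $\calO(2,3)$. The anticanonical class is twice the polarization, so $X$ is terminal and $K_X$ is Cartier. Its smooth locus is a free quotient of $(\Af^4\setminus0)\times(\Af^6\setminus0)$ by $\CC^*$. Line bundles on the punctured spectrum of $\CC[[s,t]]$ are trivial, so a sideways deformation lifts to a wedge in $\Af^4\times\Af^6$. The coordinates of $X$ have bidegree $(2,3)$. Hence they vanish to order at least $2$ along any arc through the vertex that has a sideways deformation. Along a general arc through the vertex their order is $1$. So $X$ is not arc-wise Nash-trivial, and the converse of Theorem \ref{theo:any}(2) fails in high dimension.

\end{document}
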